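\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Stein quotients and non-commutative elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{cor}{Corollary}
\newtheorem{que}{Question}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\maketitle

{\bf Abstract.} We find necessary and sufficient conditions for the
Soibelman--Vologodsky description of coherent sheaves by modules over a
cross-product, over complex and non-archimedean fields. We disprove its
conjectured extension to elliptic curves with $|q|=1$, and we classify the
cross-products of free actions on complex Stein manifolds up to Morita equivalence.

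\section{Introduction}

Suppose that a group $G$ acts on an analytic space $X$ over $K$, where $K$ is
$\C$ or a complete non-archimedean field. Write $\cB_G(X)$ for the category of
those modules over $\cO(X)\rtimes G$ which are finitely presentable over
$\cO(X)$. Soibelman and Vologodsky [SV, Theorem 2] proved that taking global
sections on $X$ gives an equivalence
$$Coh(X/G)\simeq \cB_G(X)$$
under three assumptions: $X$ is Stein, the action is free with projective
quotient, and $\cO_{X/G}(1)$ becomes trivial on $X$. They left open whether the
third one is needed.

We determine the role of each assumption. The third one can be removed. The
second one can be replaced by a finiteness condition on invariant analytic
subsets. This condition is necessary and sufficient for an arbitrary action on a
Stein space, when $Coh(X/G)$ is read as the category of equivariant sheaves. The
first one cannot be weakened: a Galois covering of a projective variety
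satisfies the conclusion {\it if and only if} it is Stein.

The basic example is the action of $q^{\Z}$ on $\C^{\ast}$, whose category is
denoted by $\cB_q$. For $|q|\ne1$ the theorem gives an algebraic model of
$\cB_q$, namely coherent sheaves on an elliptic curve. For $|q|=1$, Larsen and
Lunts [LL, Conjecture 1.1] proposed the $q$-difference modules over
$\C[z,z^{-1}]$ as a model. They conjectured that the functor from these modules
to $\cB_q$ is fully faithful when $q$ is not a root of unity, and is an
equivalence under a Diophantine condition. We show that both statements fail for
every such $q$. (A sequel on the conjecture is announced in [LL]; we have not
seen it.)

One can also ask how much of the quotient is remembered by the algebra. For
quasi-lattices $L\subset\C$ the algebras $C_L=\cO(\C)\rtimes L$ were classified
up to continuous isomorphism in [SV, Theorem 5]. For algebraic quantum tori the
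Morita classification is given in [BRT]. We obtain the Morita classification,
with no continuity assumption, for all free actions of countable groups on
connected complex Stein manifolds. The category $\cB_q$ alone is much less
rigid than the category of all modules, and this leads to a negative answer to
[SV, Question 3].

Several tools come from earlier work. Over $\C$, the finite generation lemma of
Section 2 is classical ([Fo], [Kr]), and the method of proving that a covering is
Stein by lifting it to an affine bundle is due to Bogomolov [Bo]. In the
non-archimedean case we use instead an analog of Napier's convexity theorem [Na],
which we prove by means of formal models.

The paper is arranged as follows. Section 2 contains the two criteria for the
equivalence. Section 3 treats the conjecture of [LL], Morita equivalence and
autoequivalences. Section 4 completes the proof of Theorem 1 over
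non-archimedean fields. Two problems which we do not solve are stated as
Questions 1 and 2.

\section{Coherent sheaves on quotients}

Complex spaces are Hausdorff and second countable, and may be non-reduced. If $K$
is non-archimedean, its absolute value is non-trivial, and analytic spaces are
separated rigid spaces with a countable admissible affinoid covering. Until
Section 4 their points are rigid points. We call a rigid space Stein if it is an
admissible union of affinoids $X_1\subset X_2\subset\dots$ whose restriction
maps have dense image. This is ``quasi-Stein'' in [Ki]; for spaces without
boundary it agrees with ``Stein'' there (see [MP]). A subset is {\it bounded} if
it is relatively compact, respectively lies in a finite union of open affinoids.
The fiber of a coherent sheaf $F$ at $x$ is denoted by $F(x)$.

We use three standard facts about a Stein space $X$ ([GR], [Ki], [Con]).

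\begin{itemize}
\item[(S1)] The functor $\Gamma_X$ of global sections is exact on coherent
sheaves. Each $\Gamma_X(F)$ is a Fr\'echet space, and the maps
$\Gamma_X(F)\to F(x)$ are continuous and surjective.
\item[(S2)] The functors $\Gamma_X$ and $M\mapsto\cO_X\otimes M$ are inverse
equivalences between cokernels of maps $\cO_X^n\to\cO_X^m$ and finitely
presentable $\cO(X)$-modules. This follows from (S1), see [SV, Lemma 1].
\item[(S3)] A bounded set meets only finitely many irreducible components of a
closed analytic subset. A proper closed analytic subset of an irreducible one has
smaller dimension.
\end{itemize}

By a {\it Galois covering} with group $G$ we mean a $G$-torsor $\pi:X\to Y$ which
is locally trivial on $Y$, for the admissible topology in the rigid case. We put
$\phi=\Gamma_X\circ\pi^{\ast}$. Our main result is the following.

\begin{thm} Let $Y\subset{\bf P}^n_K$ be a projective variety, possibly singular,
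and let $\pi:X\to Y$ be a Galois covering with group $G$. Put
$\cL=\pi^{\ast}\cO(1)$, and let $s_0,\dots,s_n$ be the sections of $\cL$ given by
the coordinates. The following are equivalent:

a) $X$ is Stein;

b) $\phi$ is an equivalence of $Coh(Y)$ with $\cB_G(X)$;

c) $\phi$ is exact;

d) there are $t_0,\dots,t_n\in\Gamma_X(\cL^{-1})$ with $\sum_i s_it_i=1$.
\end{thm}

The implication a)$\Rightarrow$b) is a special case of a statement about actions
which need not be free or discontinuous. Let $Coh_G(X)$ be the category of
$G$-equivariant coherent sheaves.

\begin{thm} Let a group $G$ act on a Stein space $X$ over $K$. The following are
equivalent:

a) $\Gamma_X$ is an equivalence of $Coh_G(X)$ with $\cB_G(X)$;

b) $\Gamma_X(F)$ is finitely generated over $\cO(X)$ for every $F\in Coh_G(X)$;

c) the irreducible components of any $G$-invariant closed analytic subset of $X$
form finitely many $G$-orbits.
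\end{thm}

By (S3), condition c) holds as soon as a bounded set meets every orbit. For a
Galois covering over $\C$ it holds exactly when $X/G$ is compact, because a
non-compact $X/G$ has an infinite closed discrete subset. It also holds for an
irrational rotation of $\C^{\ast}$, where no bounded set meets every orbit.

\medskip

{\it Proof of Theorem 2.} Clearly a) implies b).

{\it Step 1.} We show that b) implies c). Suppose that an invariant closed
analytic subset has infinitely many orbits of components, and let $Z_k$, $k\ge1$,
be the union of the components in the $k$-th orbit. A bounded set meets only
finitely many $Z_k$. Hence $F=\bigoplus_k\cO_{Z_k}^{\oplus k}$ is coherent and
equivariant. Its fibers have unbounded dimension, so by (S1) the module
$\Gamma_X(F)$ is not finitely generated.

{\it Step 2.} From now on assume c). Then $d=\dim X$ is finite. We claim that
invariant closed analytic subsets satisfy the descending chain condition.

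For such a subset $Z$ let $n_i(Z)$ be the number of orbits of its
$i$-dimensional components. Suppose $Z'\subsetneq Z$, and let $i$ be the largest
dimension of a component of $Z$ not contained in $Z'$. The two sets have the same
components of dimension $>i$, and every $i$-dimensional component of $Z'$ is a
component of $Z$. Hence $n_i(Z')<n_i(Z)$, and the vector $(n_d,\dots,n_0)$
decreases lexicographically. This proves the claim.

{\it Step 3.} For $F\in Coh_G(X)$ consider the $G$-invariant functions
$$b_0(x)=\dim F(x),\qquad b_1(x)=\dim Tor_1^{\cO_{X,x}}(F_x,k(x)),$$
where dimensions are taken over the residue field $k(x)$. Locally there is an
exact sequence
$\cO^{m_2}\stackrel{d_2}{\to}\cO^{m_1}\stackrel{d_1}{\to}\cO^{m_0}\to F\to0$, and
$$b_0(x)=m_0-rk\,d_1(x),\qquad b_1(x)=m_1-rk\,d_1(x)-rk\,d_2(x).$$
So the sets $\{b_i\ge r\}$ are closed, analytic and invariant. They decrease with
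$r$ and have empty intersection. By Step 2, both $b_0$ and $b_1$ are bounded.

{\it Step 4.} We need the lemma of Forster and Kripke, with a proof valid over
any $K$.

\begin{lmm} Let $F$ be a coherent sheaf on a Stein space of dimension $d$, with
$\dim F(x)\le r$ for all $x$. Then $F$ is generated by $r(d+1)$ global sections.
\end{lmm}

Indeed, for $r=0$ we have $F=0$. For $r>0$ pick a point $x_k$ on each of the
countably many components of the analytic set $Z=\{x:\dim F(x)=r\}$. The sections
vanishing in $F(x_k)$ form a proper closed subspace of $\Gamma_X(F)$. By Baire's
theorem some section $s$ vanishes at none of the $x_k$. Replacing $F$ by
$F/\cO_Xs$ therefore lowers the dimension of $Z$. After at most $d+1$ such
replacements $Z$ is empty, and the lemma follows by induction on $r$.

By Step 3 and the lemma, each $F\in Coh_G(X)$ is a quotient of some $\cO_X^m$.
The kernel $F'$ satisfies $\dim F'(x)\le m+b_1(x)$, so the lemma applies to $F'$
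too. Thus $F$ has a finite global presentation. The equivalences of (S2) commute
with automorphisms of $X$, so they match equivariant structures on sheaves with
semi-linear $G$-actions on modules. This proves a). $\blacksquare$

\begin{exa} {\rm The triviality assumption of [SV] can fail for every
polarization. Let $Y=\C^2/\Lambda$ be an abelian surface of Picard number one, with
Riemann form $E$. Choose two vectors $\lambda_1,\lambda_2$ of a basis of $\Lambda$
with $E(\lambda_1,\lambda_2)\ne0$. They are independent over $\C$, since $Y$
contains no elliptic curve. Hence
$X=\C^2/(\Z\lambda_1+\Z\lambda_2)\simeq(\C^{\ast})^2$ is a Stein covering of $Y$.
The pull-back of any ample line bundle has non-zero Chern class in $H^2(X,\Z)$.}
\end{exa}

{\it Proof of Theorem 1.} By GAGA and descent, $\pi^{\ast}$ identifies $Coh(Y)$
with $Coh_G(X)$. Some bounded set meets every orbit, so Theorem 2 gives
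a)$\Rightarrow$b).

The functor $\phi$ is always left exact. The category $\cB_G(X)$ is closed under
cokernels of module maps, so its epimorphisms are surjective. An equivalence
preserves epimorphisms, and b)$\Rightarrow$c) follows. To get c)$\Rightarrow$d),
apply $\phi$ to the surjection $\cO_Y(-1)^{n+1}\to\cO_Y$.

We prove d)$\Rightarrow$a) here for $K=\C$, following the method of [Bo]. The
other case is done in Section 4. The idempotent matrices of size $n+1$ and rank
one form an affine variety. Let $\rho$ be its map to ${\bf P}^n$ which sends a
matrix to its image (Jouanolou's affine bundle). Then $J=\rho^{-1}(Y)$ is affine.
By d), the matrix of functions $e=(s_it_j)$ defines a map $e:X\to J$ with
\begin{equation}\label{lift}
\rho\circ e=\pi .
\end{equation}
An unramified covering of a complex Stein space is Stein ([St], [LB]). Hence
$X\times_YJ$ is Stein. The section $(id,e)$ of its projection to $X$ embeds $X$ as
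a closed subspace, so $X$ is Stein. $\blacksquare$

\begin{que} Does b) imply a) in Theorem 1 when $Y$ is an arbitrary compact complex
space?
\end{que}

\section{Non-commutative elliptic curves}

In this section $K=\C$, and all algebras and functors are $\C$-linear.

\subsection{Algebraic analog of the category $\cB_q$}

Let $|q|=1$, with $q$ not a root of unity, and put $\cO=\cO(\C^{\ast})$. The
algebra $A_q^{an}=\cO\rtimes q^{\Z}$ is generated by $\cO$ and $\xi^{\pm1}$, where
$\xi f(z)=f(qz)\xi$. By [SV, Section 3.1] the category $\cB_q$ is abelian and its
objects are free over $\cO$. So every object has the form
$$V_B=\cO^n,\qquad (\xi v)(z)=B(z)^{-1}v(qz),\qquad B\in GL_n(\cO).$$
A morphism $V_B\to V_{B'}$ is a matrix $C$ over $\cO$ with $C(qz)B(z)=B'(z)C(z)$.
Since extensions split over $\cO$, we have
\begin{equation}\label{ext}
Ext^1(V,W)=coker\big(\xi-1:Hom_{\cO}(V,W)\to Hom_{\cO}(V,W)\big).
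\end{equation}
In rank one, $Ext^1(V_b,V_{b'})$ is the cokernel of the operator
$f(z)\mapsto f(qz)-(b'/b)f(z)$ on $\cO$.

Let ${\cal M}_q$ be the category defined in the same way with $\C[z,z^{-1}]$ in
place of $\cO$. The conjecture of [LL] concerns the extension of scalars
${\cal M}_q\to\cB_q$.

\begin{thm} Let $|q|=1$, with $q$ not a root of unity.

a) The functor ${\cal M}_q\to\cB_q$ is not full.

b) It is not essentially surjective.

c) $Ext^1(V_1,V_a)$ is infinite-dimensional for some constant $a$. Thus $\cB_q$ is
not equivalent to any abelian category with finite-dimensional $Ext^1$.
\end{thm}

Small divisors can enlarge the radius of convergence of a $q$-series, as was
observed in [DLPS]. We use two parameters whose small divisors alternate.

\begin{lmm} There are $a,b\notin q^{\Z}$ on the unit circle and integers
$0<n_1<n_2<\dots$ such that $|q^{n_k}-a|\le2k^{-n_{k+1}}$ for odd $k$, and
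$|q^{n_k}-b|\le2k^{-n_{k+1}}$ for even $k$.
\end{lmm}

{\it Proof.} Put $n_1=1$, $n_2=2$, $\varepsilon_0=1$. Given $n_{k+1}$, let
$\delta_k$ be the least distance between two of the points $q^j$,
$|j|\le n_{k+1}$. The positive powers of $q$ are dense in the circle, so we can
choose $n_{k+2}>n_{k+1}$ with
$$0<\varepsilon_k:=|q^{n_{k+2}}-q^{n_k}|\le
\min(k^{-n_{k+1}},\ \varepsilon_{k-1}/4,\ \delta_k/4).$$
Let $a$ and $b$ be the limits of $q^{n_k}$ along odd and even $k$. The distance
from $q^{n_k}$ to the corresponding limit lies between $\varepsilon_k/2$ and
$2\varepsilon_k$. It is positive and less than $\delta_k$, so this limit differs
from all $q^j$ with $|j|\le n_{k+1}$. $\blacksquare$

\medskip

{\it Proof of Theorem 3.} a) With $a,b$ as in the lemma, put
$$f(z)=\sum_{n\ge0}u_nz^n,\qquad u_n=\prod_{j=0}^{n-1}q^{-j}(q^j-a)(q^j-b).$$
No $u_n$ is zero. If $n_k<n\le n_{k+1}$, the factor with $j=n_k$ gives
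$|u_n|\le(4/k)^n$. Hence $f$ is entire and is not a polynomial. The relation
$u_{n+1}=(q^n-a-b+abq^{-n})u_n$ means that
$$f(z)-1=z\big(f(qz)-(a+b)f(z)+abf(z/q)\big).$$
So the column $v(z)=(f(z),f(z/q),1)^t$ satisfies $v(qz)=B(z)v(z)$, where
$$B=\begin{pmatrix}a+b+z^{-1}&-ab&-z^{-1}\\1&0&0\\0&0&1\end{pmatrix}.$$
Since $\det B=ab$, the object $V_B$ comes from ${\cal M}_q$. The morphism
$v:V_1\to V_B$ does not.

b) For $B\in GL_n(\cO)$ consider the growth rate
$$\lambda_B(r)=\limsup_{m\to\infty}\ \sup_{|z|=r}
\|B(q^{m-1}z)\cdots B(qz)B(z)\|^{1/m}.$$
Multiplication by $q$ preserves the circle $|z|=r$, so $\lambda_B$ depends only on
the isomorphism class of $V_B$. If the entries of $B$ are Laurent polynomials, it
grows at most polynomially as $r\to\infty$. Now take
$$B=\begin{pmatrix}h&-1\\1&0\end{pmatrix},\qquad h(z)=\prod_{k\ge1}(1-4^{-k}z).$$
On the circle of radius $2\cdot4^j$ we have $|h|\ge\mu_j:=c\,4^{j(j-1)/2}$, with
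$c=\prod_{i\ge1}(1-2\cdot4^{-i})>0$. Once $\mu_j\ge2$, the matrices $B(z)$ on this
circle preserve the cone $\{(x,y):|x|\ge|y|\}$, and on it they multiply $|x|$ by at
least $\mu_j-1$. Hence $\lambda_B(2\cdot4^j)\ge\mu_j-1$, which is not polynomially
bounded in $4^j$.

c) For a bounded sequence $(w_k)$ indexed by odd $k$, the function
$\sum w_k(q^{n_k}-a)z^{n_k}$ is entire. As $a\notin q^{\Z}$, it has the form
$f(qz)-af(z)$ with $f\in\cO$ only if $f=\sum w_kz^{n_k}$. This forces $w_k\to0$.
Bounded sequences modulo null sequences form an infinite-dimensional space, and
c) follows. $\blacksquare$

\subsection{Morita equivalence of cross-products}

Let countable groups $G,G'$ act freely on connected Stein manifolds $X,X'$. Put
$A=\cO(X)\rtimes G$ and $A'=\cO(X')\rtimes G'$. We regard these as algebras
without topology.

\begin{dfn} The two actions are commensurable if there is a free action of a group
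$H$ on a connected complex manifold $\Sigma$, and there are finite normal subgroups
$N,N'\subset H$, such that
$(\Sigma/N,H/N)\simeq(X,G)$ and $(\Sigma/N',H/N')\simeq(X',G')$.
\end{dfn}

\begin{thm} a) The algebras $A$ and $A'$ are Morita equivalent if and only if the
actions are commensurable.

b) Every Morita equivalence identifies $\cB_{G'}(X')$ with $\cB_G(X)$.

c) Suppose that $X,X'$ are simply connected, or that $G,G'$ are torsion-free. Then
every Morita equivalence is given by an isomorphism $(X',G')\simeq(X,G)$ followed
by tensoring with an equivariant line bundle.
\end{thm}

We first characterize orbits algebraically. Fix a closed embedding
$X\subset\C^n$, with coordinates $z_i$. Every character of $\cO(X)$ is the
evaluation at a point. Indeed, $\cO(X)$ is a quotient of $\cO(\C^n)$, and in the
latter ring the $z_i-c_i$ generate the ideal of the point $c$. Let $\C_x$ be the
one-dimensional module at $x$, and put
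$$S_x=A\otimes_{\cO(X)}\C_x=\bigoplus_{g\in G}\C_{gx}.$$
The summands are pairwise non-isomorphic and are permuted transitively by $G$, so
$S_x$ is a simple $A$-module.

\begin{lmm} Every simple $A$-module of at most countable dimension over $\C$ is
isomorphic to some $S_x$. The analogous statement holds for right modules.
\end{lmm}

{\it Proof.} We claim that an ideal $J\subset\cO(\C)$ of at most countable
codimension has finite codimension. Choose $0\ne h\in J$. Then $\cO(\C)/(h)$ is a
product $\prod R_k$ of finite-dimensional local algebras, indexed by the zeros of
$h$. Let $\bar J$ be the image of $J$ in it. Suppose that a maximal ideal contains
$\bar J+\bigoplus R_k$. Its residue field has at most countable dimension, so it
is $\C$. The maximal ideal is then the ideal of a zero of $h$, and does not contain
the corresponding $R_k$. This contradiction shows that
$1\in\bar J+\bigoplus R_k$. Hence $\bar J$ contains the product of all but finitely
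many $R_k$, which proves the claim.

Let $v\ne0$ be an element of our module. By the claim, $v$ is killed by a non-zero
polynomial $p_i(z_i)$ for each $i$. So $\cO(X)v$ is a quotient of the
finite-dimensional algebra $\cO(\C^n)/(p_1(z_1),\dots,p_n(z_n))$, and contains
some $\C_x$. The resulting non-zero map from $S_x$ is an isomorphism. Finally, $A$
is isomorphic to its opposite algebra. $\blacksquare$

\medskip

{\it Proof of Theorem 4.} {\it Step 1.} Suppose that the actions are commensurable.
Then $\Sigma$ is Stein, being finite over $X$. In $R=\cO(\Sigma)\rtimes H$ the
idempotent $\epsilon=|N|^{-1}\sum_{\nu\in N}\nu$ satisfies
$\epsilon R\epsilon\simeq A$. Since $\Sigma\to X$ is a finite Galois covering of
Stein manifolds,
$\cO(\Sigma)\otimes_{\cO(X)}\cO(\Sigma)=\prod_N\cO(\Sigma)$. So there are
$f_i,h_i\in\cO(\Sigma)$ with $\sum_if_i\,\nu(h_i)=\delta_{\nu,1}$ for $\nu\in N$.
Then $\sum_if_i\epsilon h_i=|N|^{-1}$, and $R\epsilon R=R$. Thus $R$ is Morita
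equivalent to $A$, and likewise to $A'$.

{\it Step 2.} Conversely, let $P$ be an invertible $(A,A')$-bimodule. It is finitely
generated and projective over $A'$. Hence it is a direct summand of a free
$\cO(X')$-module $\cO(X')^{(I)}$ with $I$ countable. For $x'\in X'$ the fiber
$$P(x')=P\otimes_{\cO(X')}\C_{x'}=P\otimes_{A'}S_{x'}\subset\C^{(I)}$$
is a simple $A$-module of at most countable dimension. By Lemma 3 it is the sum of
the $\C_x$ over one $G$-orbit. Put
$$Z=\{(x,x')\in X\times X':\
\C_x\otimes_{\cO(X)}P\otimes_{\cO(X')}\C_{x'}\ne0\}.$$
Each fiber of $Z\to X'$ is a $G$-orbit. By symmetry, each fiber of $Z\to X$ is a
$G'$-orbit. The {\it support} of $v\in P$ is the set of $(x,x')\in Z$ such that
$v(x')$ has a non-zero component in $\C_x$. It is empty only for $v=0$.

Let $\Omega\subset X'$ be open and connected. Call a holomorphic map
$a:\Omega\to X$ a {\it branch} if $(a(x'),x')\in Z$ for all $x'$ in a dense open
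subset of $\Omega$. For two branches $a,b$ on $\Omega$, the analytic sets
$\{b=ga\}$, $g\in G$, cover a dense open set. By Baire's theorem $b=ga$ for some
$g$. As the action is free, $a$ and $b$ agree everywhere or nowhere.

{\it Step 3.} Fix $0\ne v\in P$. The dimension of $\cO(X)v(x')$ is finite for each
$x'$. The set where it is at most $r$ is analytic, being defined by minors. By
Baire's theorem one of these sets is all of $X'$. So $\cO(X)v$ spans a space of
finite dimension $d$ over the field of meromorphic functions on $X'$. In
particular it lies in $\cO(X')^{I_0}$ for a finite set $I_0\subset I$.

Let ${\cal N}\subset\cO_{X'}^{I_0}$ be the saturation of the subsheaf generated by
$\cO(X)v$. It is coherent, lies in the direct summand $P\otimes\cO_{X'}$ of
$\cO_{X'}^{(I)}$, and is stable under $\cO(X)$. The quotient
$\cO_{X'}^{I_0}/{\cal N}$ is torsion-free. Hence ${\cal N}$ is a subbundle of rank
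$d$ on the complement $U$ of an analytic set of codimension at least two.

For $x'\in U$, the submodule ${\cal N}(x')\subset P(x')$ is the sum of the $\C_x$ for
$d$ distinct points $x$. These are the joint eigenvalues of the commuting
holomorphic endomorphisms $z_i$ of ${\cal N}$. They are simple, so they vary
holomorphically and form a $d$-sheeted unramified covering of $U$. Since
$\pi_1(U)=\pi_1(X')$, it extends to a covering $W_v\to X'$. Its map to the closed
submanifold $X\subset\C^n$ extends to $W_v$ by Hartogs' theorem. Locally on $X'$ we
thus get $d$ branches $a_1,\dots,a_d$. For every $f\in\cO(X)$ we have
$$\prod_{i=1}^d\big(f-f(a_i(x'))\big)\cdot v(x')=0$$
on $U$, and by continuity everywhere. Hence the support of $v$ lies on the graphs
of the $a_i$.

Every point of $Z$ is in the support of some $v$, so it lies on the graph of a
branch. Since branches differ by elements of $G$, the graph of every branch lies
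entirely in $Z$. With these graphs as charts, $Z$ is a complex manifold and a Galois
covering of $X'$ with group $G$. It is the union of the images of the finite
coverings $W_v$, so its connected components are finite over $X'$.

{\it Step 4.} The same argument applies with $X$ and $X'$ interchanged. Let $a$ and
$b$ be branches in the two directions through a point $(x,x')\in Z$. Then
$b(a(y))\in G'y$ for $y$ near $x'$. By Baire's theorem $b\circ a$ agrees near $x'$
with an element of $G'$. This element fixes $x'$, so it is the identity. Likewise
$a\circ b=id$. Hence the two complex structures on $Z$ coincide, and $G\times G'$
acts on $Z$ freely and holomorphically.

Let $\Sigma$ be a component of $Z$, let $H\subset G\times G'$ be its stabilizer, and
put $N=H\cap G'$, $N'=H\cap G$. These two groups are finite, with $\Sigma/N=X$ and
$\Sigma/N'=X'$. Each of $G,G'$ is transitive on the components of $Z$, so $H/N=G$
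and $H/N'=G'$. This proves a).

{\it Step 5.} Let $W$ be a finite union of components of $Z$, of degree $d$ over
$X'$. The monomials of degree $<d$ in the $z_i$ generate each fiber of the direct
image of $\cO_W$ on $X'$. By (S1), the map $\cO(X)\otimes_{\C}\cO(X')\to\cO(W)$ is
surjective. An element $\theta$ of this tensor product multiplies the component of
$v(x')$ in $\C_x$ by $\theta(x,x')$. Together with Step 3 this gives
$$P=\bigoplus_{\Sigma}P_{\Sigma},$$
where $P_{\Sigma}$ consists of the elements supported on the component $\Sigma$ and
is a module over $\cO(\Sigma)$.

Over $\cO(X')$ the module $P_{\Sigma}$ is a direct summand of $\cO(X')^{(I)}$, with
fibers $\bigoplus_{(x,x')\in\Sigma}\C_x$. As in Step 3, it lies in some
$\cO(X')^{I_0}$ with $I_0$ finite, so it is finitely generated and projective. It
remains so over the finite \'etale $\cO(X')$-algebra $\cO(\Sigma)$, where its fibers
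are one-dimensional. Thus $P_{\Sigma}$ is the module of sections of a line bundle on
$\Sigma$. The bundle is $H$-equivariant, with $(g,g')$ acting by
$v\mapsto gvg'^{-1}$.

The group $G'$ permutes the summands of $P$ transitively, with stabilizer $N$. Hence
for any $A'$-module $M$,
$$P\otimes_{A'}M=(P_{\Sigma}\otimes_{\cO(X')}M)_N ,$$
where the subscript denotes coinvariants. If $M$ is finitely presentable over
$\cO(X')$, the module in brackets is finitely presentable over $\cO(\Sigma)$, and
therefore over $\cO(X)$. So is its direct summand of coinvariants. The same applies
to the inverse bimodule, which proves b). Under the assumptions of c) the groups
$N,N'$ are trivial, and the last formula proves c). $\blacksquare$

\begin{cor} a) For countable subgroups $L,L'\subset\C^n$, the algebras
$\cO(\C^n)\rtimes L$ and $\cO(\C^n)\rtimes L'$ are Morita equivalent if and only if
$L'=TL$ for some $T\in GL_n(\C)$.

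b) If $q,q'\in\C^{\ast}$ are not roots of unity, then $A_q^{an}$ and $A_{q'}^{an}$ are
Morita equivalent if and only if $q'=q^{\pm1}$.
\end{cor}

{\it Proof.} Only necessity needs proof. In a), Theorem 4 gives an isomorphism
$\theta:L\to L'$ and an automorphism $\Phi$ of $\C^n$ with
$\Phi(z+\lambda)=\Phi(z)+\theta(\lambda)$. The matrix $d\Phi$ is $L$-periodic, and
$\theta(\lambda)=\int_0^1d\Phi(z+t\lambda)\lambda\,dt$ for all $z$. Average over $z$ in
the compact group $\R L/\overline L$, where $\R L$ is the real span of $L$. We see
that $\theta$ is the restriction of a $\C$-linear map. The same holds for
$\theta^{-1}$. So $\theta$ extends to an isomorphism of the complex spans, and then
to an element of $GL_n(\C)$. Part b) follows from Theorem 4, since the automorphisms
of $\C^{\ast}$ are $z\mapsto cz^{\pm1}$. $\blacksquare$

\subsection{Autoequivalences of $\cB_q$}

Let $L=\Z+\Z\tau$ with $\tau\in\R\setminus\Q$, and let $q=exp(2\pi i\tau)$. Then
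$\cB_L(\C)\simeq\cB_q$ by [SV, Proposition 7]. Question 3 of [SV] asks whether the
group of autoequivalences of this category is isomorphic to $Out(C_L)$, as it is
for a lattice. Let $Q_q$ be the quiver whose vertices are the classes of simple
objects of $\cB_q$, with $\dim Ext^1(S,S')$ arrows from $S$ to $S'$. Write
$\mathfrak c$ for the cardinality of the continuum.

\begin{thm} a) The category $\cB_q$ is equivalent to the category of
finite-dimensional nilpotent representations of $Q_q$.

b) It has at least $2^{\mathfrak c}$ non-isomorphic autoequivalences, whereas
$Out(C_L)$ has cardinality at most $\mathfrak c$.
\end{thm}

Part a) rests on known structure theory. An essentially small $\C$-linear abelian
category with objects of finite length and finite-dimensional $Hom$ spaces is the
category of finite-dimensional comodules over a coalgebra [Ta], which can be taken
pointed [CM]. If quotients of injective comodules are injective, a pointed coalgebra
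is the path coalgebra of its $Ext$-quiver [Ch].

\medskip

{\it Proof.} a) The length of an object is at most its rank. A morphism vanishing at
$z=1$ vanishes on $q^{\Z}$, hence identically, so $Hom$ spaces are
finite-dimensional. Thus $\cB_q$ comes from a pointed coalgebra.

Let $S$ be simple. By (\ref{ext}), the functor $Ext^1(S,-)$ preserves surjections of
finite-dimensional comodules. Every comodule is the union of its finite-dimensional
subcomodules, so it preserves all surjections. Hence a quotient $M$ of an injective
comodule has $Ext^1(S,M)=0$ for all simple $S$. The quotient of the injective hull of
$M$ by $M$ then has zero socle, so $M$ is injective. Our coalgebra is therefore a path
coalgebra, and its finite-dimensional comodules are the nilpotent representations.

b) Let $T$ be a set of representatives for $\C^{\ast}/q^{\Z}$. The simple objects $V_z$
and $V_a$, $a\in T$, are pairwise non-isomorphic, as one sees from Laurent
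coefficients. For $c\in\C^{\ast}$ the operator $f\mapsto f(qz)-cz^{\pm1}f(z)$ is not
surjective on $\cO$. Indeed, its image is killed by the functional
$z^n\mapsto\ell_n$, where $\ell_0=1$ and $\ell_{n\pm1}=q^n\ell_n/c$. This functional
is defined on $\cO$ because $|\ell_n|=|c|^{\mp n}$. So for each $a\in T$ we can
choose arrows $\alpha_a:V_z\to V_a$ and $\beta_a:V_a\to V_z$ of $Q_q$.

For a function $\chi:T\to\C^{\ast}$, let $\Phi_{\chi}$ be the autoequivalence which
multiplies the operator of each $\alpha_a$ by $\chi(a)$ and leaves the other arrows
unchanged. An isomorphism $id\to\Phi_{\chi}$ acts on each simple object $S$ by a
scalar $c_S$. Naturality on the two-dimensional representation attached to an arrow
$S\to S'$ shows that this arrow is multiplied by $c_{S'}/c_S$. The arrow $\beta_a$
gives $c_{V_a}=c_{V_z}$, and then $\alpha_a$ gives $\chi(a)=1$. So the group
$(\C^{\ast})^T$, of cardinality $2^{\mathfrak c}$, embeds in the group of
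autoequivalences.

On the other hand, $Out(C_L)$ embeds in the group of Morita autoequivalences of $C_L$.
By Theorem 4 c), each of these is determined by an affine map of $\C$ and a class in
$H^1(L,\cO(\C)^{\ast})$. There are at most $\mathfrak c$ such pairs. $\blacksquare$

\medskip

By a), the categories $\cB_q$ and $\cB_{q'}$ are equivalent exactly when their quivers
are isomorphic. This reformulates the first part of [SV, Question 2], but does not
answer it.

\begin{que} Does $Q_q$ determine $\tau$ up to the action of $GL_2(\Z)$?
\end{que}

\section{Non-archimedean coverings}

Here we prove d)$\Rightarrow$a) in Theorem 1 for non-archimedean $K$. Section 3 is not
used.

We now regard $X$ and $Y$ as Berkovich spaces. Choose finitely many affinoids $V_i$
which cover $Y$ and trivialize $\pi$. The transition functions
$g_{ij}:V_i\cap V_j\to G$ are locally constant. Near a point $y\in Y$ they form a
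constant cocycle on those $V_i$ which contain $y$, so $\pi$ is trivial on an open
neighborhood of $y$. Hence $X$ is separated, locally compact and without boundary, and
$G$ acts properly. We give $\cL$ the $G$-invariant norm with $\max_i|s_i|=1$. A section
$\sigma$ of $\cL^m$ {\it vanishes at infinity} if the set $\{|\sigma|\ge\varepsilon\}$
is compact for every $\varepsilon>0$.

\begin{lmm} For any Galois covering $X$ of a projective variety there is $m>0$ with
the following property. For each $x\in X$ some section $\sigma$ of $\cL^m$ vanishes at
infinity and has $\sigma(x)\ne0$.
\end{lmm}

{\it Proof.} {\it Step 1.} Let $K^{\circ}$ be the valuation ring, and fix
$\varpi\in K$ with $0<|\varpi|<1$. Start with the closure of $Y$ in
${\bf P}^n_{K^{\circ}}$. By Raynaud's theory [BL] it has an admissible blow-up
${\cal Y}$ on which the $V_i$, and the connected components of all $V_i\cap V_j$, come
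from open subsets of the special fiber. The scheme ${\cal Y}$ is flat and projective
over $K^{\circ}$. It carries a very ample line bundle ${\cal H}$ whose generic fiber is
a positive power of $\cO_Y(1)$. Let $Y_k$ be its reduction modulo $\varpi^k$. All $Y_k$
have the same noetherian topological space, and the $g_{ij}$ form a Zariski locally
constant cocycle on it.

For a quasi-coherent sheaf $F$ on $Y_k$, let $F^!$ be the sheaf obtained by gluing
copies of $\bigoplus_GF$ with this cocycle. The functor $F\mapsto F^!$ is exact. A
locally constant cocycle on an irreducible space is trivial. Hence
\begin{equation}\label{split}
F^!\simeq\textstyle\bigoplus_GF\quad
\mbox{if $F$ is supported on an irreducible closed subset.}
\end{equation}

{\it Step 2.} Choose ideal sheaves $I_1,\dots,I_p$ of finite type on $Y_1$ whose zero
sets are the irreducible components. Then $(I_1\cdots I_p)^r=0$ for some $r$. The
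partial products of this product form a finite filtration of $\cO_{Y_1}$. Each of its
quotients $F_l$ is killed by some $I_j$, so (\ref{split}) applies to it.

Polynomial rings over $K^{\circ}$ are coherent. Therefore each $F_l$ has a resolution by
finite sums of line bundles $\cO(-j)$ on a projective space over $K^{\circ}/\varpi$,
and Serre's theorems hold for it with the usual proof. Choose $\mu>0$ such that every
$F_l\otimes{\cal H}^{\mu}$ is generated by global sections and has zero $H^1$. On a
noetherian space these two properties pass to direct sums, hence by (\ref{split}) to
$(F_l\otimes{\cal H}^{\mu})^!$. Together they also pass to extensions. So
$E=({\cal H}^{\mu}|_{Y_1})^!$ is generated by global sections and $H^1(Y_1,E)=0$.

{\it Step 3.} By flatness, the kernel of
$({\cal H}^{\mu}|_{Y_{k+1}})^!\to({\cal H}^{\mu}|_{Y_k})^!$ is $E$. So each section of $E$
lifts compatibly to all $Y_k$. The limit is a section $\sigma$ of $\cL^m$, where
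$\cO_Y(m)$ is the generic fiber of ${\cal H}^{\mu}$. For every $k$ it is divisible by
$\varpi^k$ on all but finitely many sheets over the $V_i$. The norm given by ${\cal H}$
is comparable with ours, since $Y$ is compact. Hence $\sigma$ vanishes at infinity.

A point $x$ singles out one summand of the stalk of $E$ at the specialization of
$\pi(x)$. If we start from a section of $E$ whose component generates this summand, then
$\sigma(x)\ne0$. $\blacksquare$

\medskip

{\it End of the proof of Theorem 1.} Assume d). By the ultrametric inequality,
$\max_j|t_j|\ge1$ on $X$. Choose a compact set $D$ with $GD=X$. By Lemma 4 there are
finitely many sections $\sigma_l$ of $\cL^m$, vanishing at infinity, with
$\max_l|\sigma_l|\ge1$ on $D$. Consider the functions
$$h_{g,l,j}=(g\sigma_l)\,t_j^m\in\cO(X),\qquad g\in G.$$
On $gD$ we have $\max_{l,j}|h_{g,l,j}|\ge1$. As $g$ leaves the finite subsets of $G$,
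these functions tend to zero uniformly on each compact set. By a diagonal argument there
are $c_g\in K^{\ast}$ with $|c_g|\to\infty$ such that the functions $c_gh_{g,l,j}$ still
tend to zero on each compact set.

Let $f_1,f_2,\dots$ be a list of the functions $s_it_j$ followed by all the
$c_gh_{g,l,j}$. For $R\in|K^{\ast}|$ put
$$X_R=\{x\in X:\ |f_{\nu}(x)|\le R\ \mbox{ for all }\nu\}.$$
This closed set misses $gD$ when $|c_g|>R$, so it is compact. Every compact set lies in
some $X_R$.

Given $R$, choose $R'>R$ such that $X_{R'}$ is a neighborhood of $X_R$. Choose
$M\ge(n+1)^2$ such that $|f_{\nu}|\le R$ on $X_{R'}$ for all $\nu>M$. Let
$f=(f_1,\dots,f_M):X\to{\bf A}^M$, and let $\Delta$ be the closed polydisc of radius $R$.
Then
\begin{equation}\label{weier}
X_R=X_{R'}\cap f^{-1}(\Delta).
\end{equation}
So $X_R$ is open and closed in the analytic domain $f^{-1}(\Delta)$. The map $f$ is
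separated and without boundary, because $X$ is. Since $X_R$ is compact, $X_R\to\Delta$ is
proper. Formula (\ref{lift}) is valid over any $K$, and shows that each fiber of $f$ lies
in a fiber of $\pi$. Hence $X_R\to\Delta$ has finite fibers. A proper map with finite
fibers is finite [Be, Section 3.3], so $X_R$ is affinoid.

This holds for every $R$, and by (\ref{weier}) the affinoid $X_R$ is a Weierstrass domain
in $X_{R'}$. We have exhausted $X$ by affinoids, each of which is a Weierstrass domain in
the next and lies in its interior. Thus $X$ is Stein. $\blacksquare$

\vspace{10mm}

{\bf References}

\vspace{3mm}
\setlength{\parskip}{2mm}

[Be] V. Berkovich, Spectral theory and analytic geometry over non-Archimedean fields.
Math. Surveys and Monographs 33, Amer. Math. Soc., 1990.

[BL] S. Bosch, W. L\"utkebohmert, Formal and rigid geometry I. Math. Ann. 295 (1993).

[Bo] F. Bogomolov, Vanishing theorems and universal coverings of projective varieties,
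math/9808103.

[BRT] Yu. Berest, A. Ramadoss, X. Tang, The Picard group of a noncommutative algebraic
torus. J. Noncommut. Geom. 7 (2013).

[Ch] W. Chin, Hereditary and path coalgebras. Comm. Algebra 30 (2002).

[CM] W. Chin, S. Montgomery, Basic coalgebras. In: Modular interfaces, AMS/IP Stud. Adv.
Math. 4, 1997.

[Con] B. Conrad, Irreducible components of rigid spaces. Ann. Inst. Fourier 49 (1999).

[DLPS] K. Driver, D. Lubinsky, G. Petruska, P. Sarnak, Irregular distribution of
$\{n\beta\}$, $n=1,2,3,\dots$, quadrature of singular integrands, and curious basic
hypergeometric series. Indag. Math. 2 (1991).

[Fo] O. Forster, Zur Theorie der Steinschen Algebren und Moduln. Math. Z. 97 (1967).

[GR] H. Grauert, R. Remmert, Theory of Stein spaces. Springer, 1979.

[Ki] R. Kiehl, Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie.
Invent. Math. 2 (1967).

[Kr] B. Kripke, Finitely generated coherent analytic sheaves. Proc. Amer. Math. Soc. 21
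(1969).

[LB] P. Le Barz, \`A propos des rev\^etements ramifi\'es d'espaces de Stein. Math. Ann.
222 (1976).

[LL] M. Larsen, V. Lunts, Quantum elliptic curves I: algebraic case, arXiv:2512.06936.

[MP] M. Maculan, J. Poineau, Notions of Stein spaces in non-archimedean geometry,
arXiv:1711.04008.

[Na] T. Napier, Convexity properties of coverings of smooth projective varieties. Math.
Ann. 286 (1990).

[St] K. Stein, \"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume. Arch. Math.
7 (1956).

[SV] Y. Soibelman, V. Vologodsky, Non-commutative compactifications and elliptic curves,
math/0205117.

[Ta] M. Takeuchi, Morita theorems for categories of comodules. J. Fac. Sci. Univ. Tokyo 24
(1977).

\end{document}
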